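\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd,fullpage}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sh}{\mathbf{Sh}}
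\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\BSH}{\mathbf{BerSH}}
\newcommand{\BDM}{\mathbf{BerDM}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Duality and transfers for integral non-archimedean motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stable motivic homotopy category of a compact good Berkovich space is a rigid tensor category. The ground field is arbitrary, the base may be singular, \'etale descent is not imposed and no prime is inverted. It follows that, over any such base, motives with transfers and integral coefficients are the modules over a ring spectrum in the category of motives without transfers. The proof uses neither resolution of singularities nor alterations. We also show that the part of the theory at the residue characteristic is non-trivial: over $\Q_p$ there is a form of the open disc whose motive is not dualizable.
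\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two standard ways of building motives out of smooth varieties. The first one uses only morphisms and leads to the stable homotopy category $\SH$ of Morel and Voevodsky. The second one uses finite correspondences and leads to Voevodsky's category $\DM$ of motives \emph{with transfers}. They are related by a functor $a_{\tr}$ which adjoins transfers and by its right adjoint $o_{\tr}$. Ayoub \cite{Ay} carried both constructions over to analytic varieties over a non-archimedean field.

With rational coefficients and the \'etale topology, the two theories agree. In the analytic setting this is due to Vezzani \cite{Vez}, for normal bases over a perfect field and after inverting the relative Frobenius maps. With integral coefficients and the Nisnevich topology they differ, and the best possible statement is that motives with transfers are the modules over the ring spectrum $o_{\tr}(\one)$. For schemes, R\"ondigs and \O stv\ae r \cite{RO} proved this over fields of characteristic $0$. With the residue characteristics inverted it was extended to perfect fields in \cite{HKO}, to regular schemes over a field in \cite{CD2}, and recently to noetherian schemes of finite dimension by Zhang \cite{Zh}.

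The argument of R\"ondigs and \O stv\ae r rests on duality: over a field of characteristic $0$ the category $\SH$ is generated by dualizable objects. This is false over a base of positive dimension, and also over an imperfect field (see \cite[Example 5.16]{AK}). In analytic geometry, Scholze \cite{Sch} found a form of duality which survives over a base. Under finiteness assumptions on cohomological dimension, his category of Berkovich motives is \emph{rigid} in the sense of Gaitsgory and Rozenblyum \cite{GR}. His proof goes through algebraically closed fields, where there are enough dualizable objects. It needs descent for a topology finer than the \'etale one, and such descent makes the residue characteristic invertible.

In this paper we prove rigidity before any such localization. Let $K$ be a complete non-archimedean field and let $S$ be a compact good $K$-analytic space. We start from sheaves of spectra on smooth $S$-spaces for the ordinary topology of Berkovich spaces, we contract the open discs and we invert the Tate sphere. We call the result $\BSH(S)$. It is the overconvergent counterpart of the Nisnevich categories of \cite{Ay} and \cite{AGV}. The same construction with finite correspondences and a ring of coefficients $\Lambda$ gives a category $\BDM(S,\Lambda)$. Our main result is the following (Theorem \ref{rigid} and Corollary \ref{compacts}).

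\begin{ithm}
The category $\BSH(S)$ is rigid. If $V$ is a relatively compact open subset of a smooth $S$-space $U$, then the map $M(V)\to M(U)$ is of trace class.
\end{ithm}

It gives the comparison between the two theories over every base and with all coefficients (Theorems \ref{modules} and \ref{field}).

\begin{ithm}
For every commutative ring $\Lambda$ the functor $a_{\tr}$ induces an equivalence
\[
\Mod_{H\Lambda_S}(\BSH(S))\simeq\BDM(S,\Lambda),\qquad H\Lambda_S=o_{\tr}(\one).
\]
If $S=\cM(K)$, then $H\Lambda_S$ is the analytification of Voevodsky's motivic cohomology spectrum.
\end{ithm}

In particular, over a field of positive residue characteristic, transfers are automatic for rational stable motives. No \'etale descent, Frobenius localization or perfectness assumption is needed for this.

The passage from $V$ to a larger space $U$ in Theorem A cannot be avoided, even for the simplest curves (Theorem \ref{wild}).

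\begin{ithm}
The open subset $\{|x^p-p|<|p|\}$ of the affine line over $\Q_p$ becomes a disc over a finite extension, but its motive is not dualizable in $\BSH(\Q_p)$.
\end{ithm}

Singularities play no role in this example. Resolution of singularities in positive characteristic has recently been announced (see \cite{JS}), but we do not use it. Our method is topological. After multiplication by a line, a smooth Berkovich space is locally an open subset of an affine space. For open subsets of affine spaces we adapt the proof of Alexander duality given by Dold and Puppe \cite{DP}. Their proof ends by retracting a neighborhood onto the space under study. No such retraction is available here, and what remains of the argument is exactly a trace class map. The formalism of trace class maps is taken from \cite{GR} and \cite{Ra}. The observation that overconvergence makes disc invariance stable under colimits is due to Scholze \cite{Sch}.

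Section \ref{top} contains the properties of the Berkovich topology that we need. In Section \ref{mot} we construct the categories of motives with and without transfers, and we prove a connectivity theorem over any base. Theorems A and B are proved in Section \ref{main} and Theorem C in Section \ref{example}.

\section{The Berkovich topology}\label{top}

We use analytic spaces in the sense of \cite{Be2} and the language of $\infty$-categories.

\begin{assu}
We let $K$ be a field which is complete for a non-archimedean norm. The norm may be trivial and $K$ may be imperfect. We let $S$ be a compact Hausdorff good $K$-analytic space, for example an affinoid space.
\end{assu}

\begin{dfn}
We let $\Sm/S$ be the category of separated $S$-spaces which are smooth in the sense of \cite[Section 3.5]{Be2}, and whose cardinality is less than a fixed large cardinal. They have no relative boundary, and they are good, Hausdorff and locally compact. We let $\Sh(S)$ be the category of sheaves of spectra on $\Sm/S$ for the topology of open coverings. We write $X_+$ for the suspension spectrum of the sheaf represented by $X$.
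\end{dfn}

All products are taken over $S$. If $Z\subset X$ and $Z'\subset X'$ are subsets, then $Z\times Z'$ is the intersection of their inverse images in $X\times X'$. The symbols $\A^n$ and $\PP^1$ denote analytic spaces over $S$. For a real number $r>0$ we let $\D_r\subset\A^1$ be the open disc of radius $r$ and $\B_r\subset\A^1$ the closed one. The former is an object of $\Sm/S$, while the latter is regarded as a compact subset of $\A^1$.

We will use four standard facts.
\begin{enumerate}
\item[(F1)] The map of topological spaces $|X\times X'|\to|X|\times|X'|$ is proper, and so is the projection attached to an extension of the ground field \cite[Section 1.4]{Be2}.
\item[(F2)] An \'etale map which induces an isomorphism on the completed residue field $\cH(x)$ is a local isomorphism at $x$ \cite[Theorem 3.4.1]{Be2}. Thus the Berkovich topology plays the role of the Nisnevich topology.
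\item[(F3)] A compact subset of an analytic space of dimension $d$ has covering dimension at most $d$. This follows from the affinoid case \cite[Theorem 3.2.6]{Be1}.
\item[(F4)] Let $F$ be a sheaf of spectra on a locally compact Hausdorff space. For a compact subset $C$, the spectrum $\Gamma(C,F)=\colim_{U\supset C}F(U)$ is the spectrum of sections of $F|_C$, and it commutes with all colimits in $F$. For an open subset $U$ one has $F(U)=\lim_{C\subset U}\Gamma(C,F)$. If the stalks of $F$ are $n$-connective and $C$ has covering dimension at most $d$, then $\Gamma(C,F)$ is $(n-d)$-connective. See \cite[Section 7.3.4 and Theorem 7.2.3.6]{Lu}.
\end{enumerate}

Restriction from $\Sm/S$ to the open subsets of one object commutes with sheafification. Hence the functors $\Gamma(C,-)$, for $C$ compact in an object of $\Sm/S$, commute with colimits in $\Sh(S)$. They are jointly conservative. By (F3) and (F4) the stalks are jointly conservative as well. We say that a sheaf is $n$-connective if its stalks are.

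\begin{dfn}
Let $C$ be a compact subset of $X\in\Sm/S$. For $F\in\Sh(S)$ we put
\[
F^C=\colim_{U\supset C}\uHom(U_+,F),
\]
where $U$ runs through the open neighborhoods of $C$.
\end{dfn}

\begin{prop}\label{power}
For every compact subset $C'$ of $Y\in\Sm/S$ one has
\[
\Gamma(C',F^C)\simeq\Gamma(C'\times C,F).
\]
The functor $F\mapsto F^C$ commutes with colimits. If $X$ has relative dimension $d$, it lowers connectivity by at most $d$.
\end{prop}

\begin{proof}
The left hand side is the colimit of $F(U'\times U)$ over the open sets $U'\supset C'$ and $U\supset C$. By (F1) the set $C'\times C$ is compact. If $W$ is an open neighborhood of it, then the complement of $W$ has closed image in $|Y|\times|X|$, and this image misses the topological product of $C'$ and $C$. So $W$ contains some $U'\times U$. This proves the formula. The second claim follows from the formula and (F4). For the third one, take $C'$ to be a point $y$. Then $C'\times C$ is a compact subset of a $d$-dimensional space over $\cH(y)$, and (F3) and (F4) apply.
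\end{proof}

The next fact has no analogue for the Zariski topology of schemes.

\begin{prop}\label{euclid}
Let $x$ be a point of $X\in\Sm/S$. Some open neighborhood of $(x,0)$ in $X\times\A^1$ is isomorphic over $S$ to an open subset of an affine space.
\end{prop}

\begin{proof}
After shrinking $X$ there is an \'etale map $\phi\colon X\to\A^d$. The extension $\cH(x)/\cH(\phi(x))$ is finite and separable, so its primitive elements form a non-empty open subset of $\cH(x)$. As $X$ is good, $\cO_{X,x}$ has dense image in $\cH(x)$. After shrinking $X$ again we find $g\in\cO(X)$ such that $g(x)$ is a primitive element. Let $s$ be the coordinate of $\A^1$. The map
\[
(\phi,g+s)\colon X\times\A^1\to\A^{d+1}
\]
is the composite of an automorphism and a base change of $\phi$, hence it is \'etale. The completed residue field of the image of $(x,0)$ contains $\cH(\phi(x))$ and $g(x)$, so it equals $\cH(x)$. We conclude by (F2).
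\end{proof}

\section{Berkovich motives with and without transfers}\label{mot}

\begin{dfn}
A sheaf $F\in\Sh(S)$ is \emph{invariant} if $F(Y)\to F(Y\times\D_r)$ is an equivalence for all $Y\in\Sm/S$ and all $r>0$. We let $\BSH^{\eff}(S)\subset\Sh(S)$ be the full subcategory of invariant sheaves and $L$ the localization functor. This localization is symmetric monoidal.
\end{dfn}

As $\A^1$ is an increasing union of discs, $L$ also inverts the projections $(Y\times\A^1)_+\to Y_+$.

\begin{prop}\label{invariant}
A sheaf $F$ is invariant if and only if $F\to F^{\B_r}$ is an equivalence for all $r>0$. The subcategory $\BSH^{\eff}(S)$ is closed under colimits in $\Sh(S)$. For every compact subset $C$ of a smooth $S$-space one has $L(F^C)\simeq(LF)^C$.
\end{prop}

\begin{proof}
The discs $\D_{r'}$ with $r'>r$ are a basis of neighborhoods of $\B_r$, so the condition is necessary. Conversely, every compact subset of $Y\times\D_r$ lies in some $C'\times\B_{r'}$ with $C'\subset Y$ compact and $r'<r$. If the condition holds, Proposition \ref{power} gives
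\[
F(Y\times\D_r)=\lim_{C',r'}\Gamma(C',F^{\B_{r'}})=\lim_{C'}\Gamma(C',F)=F(Y).
\]
The second claim follows from the first one and Proposition \ref{power}. It implies that $F\mapsto F^C$ preserves invariant sheaves. By Lemma \ref{strength} below this functor also preserves the maps inverted by $L$, which gives the last claim.
\end{proof}

\begin{lemma}\label{strength}
Let $G\colon\Sh(S)\to\Sh(S)$ be a functor which commutes with colimits. Suppose given maps $Y_+\otimes G(F)\to G(Y_+\otimes F)$, natural in $Y\in\Sm/S$ and in $F$, and equal to the identity for $Y=S$. Then $G$ preserves the maps inverted by $L$.
\end{lemma}

\begin{proof}
The kernel of $L$ is the localizing subcategory generated by the cofibers $A_r$ of the zero sections $Y_+\to(Y\times\D_r)_+$. We must show that $LG(A_r)=0$. Choose a strictly increasing sequence $r_i$ with limit $r$, so that $A_r=\colim A_{r_i}$. Put $\rho=r_{i+1}/r_i>1$. Multiplication gives a map $(\D_\rho)_+\otimes A_{r_i}\to A_{r_{i+1}}$ which is the transition map at $1\in\D_\rho$ and zero at $0\in\D_\rho$. It induces a map $(\D_\rho)_+\otimes G(A_{r_i})\to G(A_{r_{i+1}})$ with the same property. Hence all the transition maps of the sequence $LG(A_{r_i})$ vanish.
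\end{proof}

We record the analogue of Morel's stable connectivity theorem. For schemes it fails over general bases \cite{Ay2}.

\begin{prop}
The functor $L$ preserves connective sheaves.
\end{prop}

\begin{proof}
Let $\Delta^m$ be the compact subset $\{|t_i|\le1\}$ of the space $\{t_0+\dots+t_m=1\}\cong\A^m$. Let $F'$ be the geometric realization of $F^{\Delta^\bullet}$. For a compact subset $C$, the spectrum $\Gamma(C,F')$ is the realization of $\Gamma(C\times\Delta^\bullet,F)$. The usual subdivision of $\Delta^m\times\Delta^1$ is given by maps with integer coefficients. It shows that the restrictions $\Gamma(C\times\B_1,F')\to\Gamma(C,F')$ at $0$ and at $1$ agree. Using the multiplication $\B_1\times\B_r\to\B_r$ we get $\Gamma(C\times\B_r,F')\simeq\Gamma(C,F')$. So $F'$ is invariant. By Proposition \ref{invariant} we have $L(F^{\Delta^m})\simeq(LF)^{\Delta^m}\simeq LF$, hence $F'\simeq LF$. The $m$-th layer of the skeletal filtration of $F'$ is a summand of $F^{\Delta^m}[m]$. If $F$ is connective, so is this layer, by Proposition \ref{power}.
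\end{proof}

For a closed subset $Z$ of $X\in\Sm/S$ we let $[X,Z]$ be the image under $L$ of the cofiber of $(X\smallsetminus Z)_+\to X_+$. The following rules are immediate from the definition and the Mayer--Vietoris property.
\begin{itemize}
\item A map $f\colon X\to X'$ with $f^{-1}(Z')\subset Z$ induces a map $[X,Z]\to[X',Z']$.
\item (Excision) If $W$ is an open neighborhood of $Z$, then $[W,Z]\simeq[X,Z]$.
\item One has $[X,Z]\otimes[X',Z']\simeq[X\times X',Z\times Z']$.
\end{itemize}
We put $T=[\A^1,0]$. Let $\PP\in\Sh(S)$ be the cofiber of $\infty\colon S_+\to\PP^1_+$. By excision $T\simeq[\PP^1,0]\simeq L\PP$. We write $\Omega=\uHom(\PP,-)$. It is a direct summand of the functor $F\mapsto F^{\PP^1}$, so it commutes with colimits and with $L$.

\begin{dfn}
We let $\BSH(S)$ be the presentably symmetric monoidal category obtained from $\BSH^{\eff}(S)$ by inverting $T$. We write $M(X)$ for the image of $X_+$, we keep the notation $[X,Z]$, and we let $\Omega^\infty\colon\BSH(S)\to\BSH^{\eff}(S)$ be the right adjoint of the canonical functor. If $S=\cM(K)$ we write $\BSH(K)$.
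\end{dfn}

\begin{prop}\label{unit}
The functors $E\mapsto\Omega^\infty(T^n\otimes E)$ from $\BSH(S)$ to $\Sh(S)$ commute with colimits and are jointly conservative. The unit $\one$ of $\BSH(S)$ is compact.
\end{prop}

\begin{proof}
The cyclic permutation of $T^3=[\A^3,0]$ is a product of elementary matrices, so it is homotopic to the identity. By \cite[Corollary 2.22]{Ro}, $\BSH(S)$ is the category of sequences of invariant sheaves $E_n$ with equivalences $E_n\simeq\Omega E_{n+1}$. Since $\Omega$ commutes with colimits, colimits of such sequences are computed termwise. By Proposition \ref{invariant} they are computed in $\Sh(S)$. Finally, the unit corepresents $\Gamma(S,\Omega^\infty(-))$, and $S$ is compact.
\end{proof}

As $\Omega$ commutes with colimits, the object of $\BSH(S)$ attached to a sequence of sheaves $F_n$ with maps $F_n\to\Omega F_{n+1}$ has $m$-th term
\begin{equation}\label{spectrify}
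\colim_n L\Omega^nF_{m+n}.
\end{equation}

We now turn to transfers. For a finite algebra $B$ over a noetherian ring $A$, let $c(B/A)$ be the group $z(\Spec B/\Spec A,0)$ of universally integral relative cycles of Suslin and Voevodsky \cite[Section 3.3]{SV}. These groups have pullbacks along arbitrary maps of noetherian rings, finite pushforwards, and a composition $c(B'/B)\otimes c(B/A)\to c(B'/A)$. The identities between these operations which define the tensor category of finite correspondences are proved in \cite[Sections 3.6 and 3.7]{SV} and \cite[Chapters 8 and 9]{CD}. If $A$ is regular, $c(B/A)$ is freely generated by the components of $\Spec B$ which dominate a component of $\Spec A$.

\begin{dfn}
Let $X,Y\in\Sm/S$ and let $Z\subset X\times Y$ be a closed analytic subspace which is finite over $X$. A \emph{correspondence supported on $Z$} is a family of cycles $\alpha_V\in c(\cO(Z\times_XV)/\cO(V))$, indexed by the maps $V\to X$ with $V$ a $K$-affinoid space, and compatible with pullback. We let $\Cor(X,Y)$ be the colimit over $Z$ of these groups.
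\end{dfn}

Let $\alpha$ be supported on $Z\subset X\times Y$ and $\beta$ on $Z'\subset Y\times Y'$. To define $(\beta\circ\alpha)_V$ one evaluates $\beta$ on the affinoid space $Z\times_XV$, composes with $\alpha_V$, and pushes the result to the image of the finite map $Z\times_YZ'\to X\times Y'$. External products are defined in the same way. On each $V$ these are the algebraic operations, so we obtain an additive symmetric monoidal category and a symmetric monoidal graph functor from $\Sm/S$ to it.

Let $\Lambda$ be a commutative ring. Consider the derived category of additive presheaves of $\Lambda$-modules on this category. It is generated by the objects $\Lambda_{\tr}(Y)=\Cor(-,Y)\otimes\Lambda$. The forgetful functor $o_{\tr}$ to presheaves of spectra on $\Sm/S$ is conservative and commutes with colimits. Its left adjoint $a_{\tr}$ is symmetric monoidal.

\begin{dfn}
We let $\BDM^{\eff}(S,\Lambda)$ be the full subcategory of those $F$ for which $o_{\tr}F$ is an invariant sheaf. It is a symmetric monoidal localization. We let $\BDM(S,\Lambda)$ be the category obtained from it by inverting $a_{\tr}T$.
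\end{dfn}

\begin{prop}\label{forget}
The right adjoint $o_{\tr}$ of $a_{\tr}\colon\BSH(S)\to\BDM(S,\Lambda)$ is conservative and commutes with colimits. The object $o_{\tr}(\one)$ is attached to the sequence of sheaves $o_{\tr}a_{\tr}(\PP^{\otimes n})$.
\end{prop}

\begin{proof}
Let $x\in X$ and let $Z\subset X\times Y$ be finite over $X$, with points $z_1,\dots,z_m$ above $x$. Over a small neighborhood of $x$, the space $Z$ is the disjoint union of $m$ pieces, and the $i$-th one lies in any prescribed neighborhood of $z_i$. Therefore the stalk of $\Lambda_{\tr}(Y)$ at $x$ is a direct sum over the points $z\in X\times Y$ above $x$. Moreover, for an open subset $U\subset Y$, the stalk of $\Lambda_{\tr}(U)$ is the sum of the summands indexed by the points of $X\times U$. It follows that the sequence
\[
0\to\Lambda_{\tr}(U\cap U')\to\Lambda_{\tr}(U)\oplus\Lambda_{\tr}(U')\to\Lambda_{\tr}(U\cup U')\to0
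\]
is exact on stalks. For the same reason $\colim\Lambda_{\tr}(U_i)\to\Lambda_{\tr}(\bigcup U_i)$ is bijective on stalks for every filtered family of open subsets.

These two kinds of relations, together with the one for the empty space, generate the sheaf condition. Hence $o_{\tr}$ commutes with sheafification, and so it commutes with colimits of sheaves. By Proposition \ref{invariant} the functor $o_{\tr}\colon\BDM^{\eff}(S,\Lambda)\to\BSH^{\eff}(S)$ then commutes with colimits too. By Lemma \ref{strength}, applied to $o_{\tr}a_{\tr}$, the functor $o_{\tr}$ commutes with $L$. It commutes with $\Omega$ by adjunction. So the stable functor $o_{\tr}$ is computed termwise, and all the claims follow from Proposition \ref{unit} and formula \eqref{spectrify}.
\end{proof}

\section{Duality and the comparison of the two theories}\label{main}

Let $\cC$ be a stable presentably symmetric monoidal category.

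\begin{dfn}
A map $f\colon A\to B$ in $\cC$ is \emph{of trace class} if there are an object $P$ and maps $e\colon A\otimes P\to\one$ and $c\colon\one\to P\otimes B$ such that $f\simeq(e\otimes B)\circ(A\otimes c)$. The category $\cC$ is \emph{rigid} if its unit is compact and it is generated, as a localizing subcategory, by colimits of sequences $A_0\to A_1\to\cdots$ of trace class maps.
\end{dfn}

This is equivalent to the definition in \cite[Chapter 1, Section 9]{GR}, see \cite{Ra}. An object is dualizable exactly when its identity is of trace class. We can now state the main theorem.

\begin{thm}\label{rigid}
The category $\BSH(S)$ is rigid.
\end{thm}

We will deduce the following two results from it.

\begin{thm}\label{modules}
Let $\Lambda$ be a commutative ring and put $H\Lambda_S=o_{\tr}(\one)$. The functor $a_{\tr}$ induces a symmetric monoidal equivalence
\[
\Mod_{H\Lambda_S}(\BSH(S))\simeq\BDM(S,\Lambda),
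\]
and these categories are rigid.
\end{thm}

\begin{thm}\label{field}
If $S=\cM(K)$, the algebra $H\Lambda_S$ is the analytification of the motivic cohomology spectrum $H\Lambda\in\SH(K)$. If moreover $-1$ is a sum of squares in $K$, for instance if the residue characteristic is positive, then $a_{\tr}$ induces an equivalence
\[
\BSH(K)\otimes\Q\simeq\BDM(K,\Q).
\]
\end{thm}

The argument has three steps.
\begin{enumerate}
\item Open subsets of affine spaces generate $\BSH(S)$.
\item A relatively compact inclusion between two of them is of trace class.
\item Over a rigid category, a lax linear functor which commutes with colimits is linear.
\end{enumerate}

\begin{prop}\label{generate}
The localizing subcategory of $\BSH(S)$ generated by the objects $M(U)\otimes T^m$, with $m$ an integer and $U$ a $\sigma$-compact open subset of some $\A^n$, is the whole category.
\end{prop}

\begin{proof}
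Call this subcategory $\cC$. It is stable under twists by $T^{\pm1}$. Every open subset $O$ of $\A^n$ is the filtered union of its $\sigma$-compact open subsets, so $M(O)\in\cC$.

Let $X\in\Sm/S$. By Proposition \ref{euclid} it is covered by open subsets $X_i$ such that $X_i\times0$ has an open neighborhood $O_i\subset X_i\times\A^1$ which is isomorphic to an open subset of an affine space. Let $X'\subset X_i$ be open and put $O=O_i\cap(X'\times\A^1)$. By excision $M(X')\otimes T\simeq[O,X'\times0]$. This is the cofiber of a map between motives of open subsets of an affine space, so $M(X')\in\cC$. In particular $\cC$ contains the motives of all finite intersections of the $X_i$. By descent it contains $M(X)$.
\end{proof}

The second step is the heart of the proof.

\begin{prop}\label{alexander}
Let $V\subset C\subset U\subset\A^n$ with $V$ and $U$ open and $C$ compact. Then the map $i\colon M(V)\to M(U)$ is of trace class.
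\end{prop}

\begin{proof}
Write $\A=\A^n$ and $N=[\A,C]$. Choose $R$ with $C\subset\B_R^n$ and put $B=\B_{2R}^n$.

\textit{Step 1}: The map $[\A,B]\to[\A,0]=T^n$ is an equivalence. It is the $n$-th tensor power of the same map for $n=1$. By excision the latter is $[\PP^1,\B_{2R}]\to[\PP^1,0]$. The two open complements are an open disc and an affine line, and both have motive $\one$.

\textit{Step 2}: We define an evaluation and a coevaluation. The map $(v,w)\mapsto w-v$ from $V\times\A$ to $\A$ vanishes exactly on the graph $\Delta$ of the inclusion of $V$ in $\A$. As $\Delta\subset V\times C$, it induces
\[
e\colon M(V)\otimes N=[V\times\A,V\times C]\to[\A,0]=T^n.
\]
Using Step 1, excision and the diagonal of $U$, we define
\[
c\colon T^n\simeq[\A,B]\to[\A,C]\simeq[U,C]\to[U\times U,C\times U]\simeq N\otimes M(U).
\]
We claim that the map $(e\otimes M(U))\circ(M(V)\otimes c)$ from $M(V)\otimes T^n$ to $T^n\otimes M(U)$ is $i\otimes T^n$ followed by the symmetry. After tensoring with $T^{-n}$, the claim exhibits $i$ as a trace class map with $P=N\otimes T^{-n}$.

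By construction, the map in the claim is the composite
\begin{equation}\label{zigzag}
[V\times\A,V\times B]\to[V\times\A,\Delta]\simeq[V\times U,\Delta]\to[\A\times U,0\times U],
\end{equation}
where the last arrow is induced by $(v,w)\mapsto(w-v,w)$. We must compare it with the map induced by $(v,w)\mapsto(w,v)$.

\textit{Step 3}: Let $\lambda$ be the coordinate of $\D_2$ and let $W\subset V\times\A\times\D_2$ be the open subset on which $v+\lambda(w-v)$ lies in $U$. It contains $\Delta\times\D_2$. The map
\[
W\to\A\times U,\qquad(v,w,\lambda)\mapsto(w-v,\;v+\lambda(w-v))
\]
has $\Delta\times\D_2$ as the inverse image of $0\times U$. By excision it induces
\[
[V\times\A,\Delta]\otimes M(\D_2)\simeq[W,\Delta\times\D_2]\to[\A\times U,0\times U].
\]
The fiber of $W$ at $\lambda=1$ is $V\times U$, and there we find the last arrow of \eqref{zigzag}. The fiber at $\lambda=0$ is $V\times\A$. Hence \eqref{zigzag} is homotopic to the map induced by $(v,w)\mapsto(w-v,v)$, which is defined on the whole of $V\times\A$.

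\textit{Step 4}: Consider the map
\[
V\times\A\times\D_2\to\A\times U,\qquad(v,w,\lambda)\mapsto(w-\lambda v,\;v).
\]
If $w=\lambda v$ then the coordinates of $w$ have absolute value at most $2R$. So the inverse image of $0\times U$ lies in $V\times B\times\D_2$, and we get a map
\[
[V\times\A,V\times B]\otimes M(\D_2)\to[\A\times U,0\times U].
\]
At $\lambda=1$ it is the map reached in Step 3. At $\lambda=0$ it is induced by $(v,w)\mapsto(w,v)$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
The unit is compact by Proposition \ref{unit}. A $\sigma$-compact open subset $U$ of $\A^n$ is the union of open subsets $U_j$ such that $U_j$ is relatively compact in $U_{j+1}$. Then $M(U)\otimes T^m=\colim_jM(U_j)\otimes T^m$, and the transition maps are of trace class by Proposition \ref{alexander}. These objects generate by Proposition \ref{generate}.
\end{proof}

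The third step is a known property of rigid categories \cite[Chapter 1, Section 9.3]{GR}. We recall its proof.

\begin{lemma}\label{linear}
Let $\cC$ be rigid and let $\cD$ be a presentable $\cC$-module. Let $G\colon\cD\to\cC$ be a lax $\cC$-linear functor which commutes with colimits. Then the structure map $\pi_A\colon A\otimes G(E)\to G(A\otimes E)$ is an equivalence for all $A\in\cC$ and $E\in\cD$.
\end{lemma}

\begin{proof}
We may assume that $A=\colim A_j$ with trace class transition maps $f_j$, given by triples $(P_j,e_j,c_j)$. Let $d_j$ be the composite
\[
G(A_j\otimes E)\xrightarrow{c_j}A_{j+1}\otimes P_j\otimes G(A_j\otimes E)\to A_{j+1}\otimes G(P_j\otimes A_j\otimes E)\xrightarrow{e_j}A_{j+1}\otimes G(E).
\]
Naturality and associativity of the structure maps give $d_j\circ\pi_{A_j}\simeq f_j\otimes G(E)$ and $\pi_{A_{j+1}}\circ d_j\simeq G(f_j\otimes E)$. Let $Q_j$ be the cofiber of $\pi_{A_j}$. By the first identity, $Q_j\to Q_{j+1}$ lifts to $G(A_{j+1}\otimes E)$. By the second one, $G(A_{j+1}\otimes E)\to Q_{j+2}$ is zero. So $Q_j\to Q_{j+2}$ is zero and $\colim Q_j=0$.
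\end{proof}

\begin{proof}[Proof of Theorem \ref{modules}]
By Proposition \ref{forget} the functor $o_{\tr}$ is conservative and commutes with colimits. It is lax $\BSH(S)$-linear, being right adjoint to a symmetric monoidal functor. By Theorem \ref{rigid} and Lemma \ref{linear} it satisfies the projection formula $A\otimes o_{\tr}(E)\simeq o_{\tr}(a_{\tr}A\otimes E)$. These three properties identify $\BDM(S,\Lambda)$ with the category of modules over $o_{\tr}(\one)$, by the monoidal Barr--Beck theorem \cite[Proposition 5.29]{MNN}. The unit of this category is compact, and the free modules on the generators used in the proof of Theorem \ref{rigid} generate it. So it is rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
Let $x$ be a point of a smooth $K$-analytic space $X$. The ring $\cO_x=\cO_{X,x}$ is noetherian and henselian \cite[Section 2.1]{Be2}. It is geometrically regular over $K$, because $X$ remains smooth over every finite extension. By Popescu's theorem it is a filtered colimit of smooth $K$-algebras $R_j$.

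Let $\an^*$ be the functor from presheaves of spectra on smooth separated $K$-schemes to $\Sh(K)$ which commutes with colimits and sends $Y_+$ to $Y^{\an}_+$. The stalk of $\an^*F$ at $x$ is $\colim_jF(\Spec R_j)$, since this holds for representable $F$. In particular $\an^*$ inverts Nisnevich local equivalences. So it induces a functor $\SH(K)\to\BSH(K)$. An algebraic correspondence defines an analytic one by pullback, and we obtain a map of algebras $\an^*H\Lambda\to H\Lambda_S$.

By Proposition \ref{forget} and the definition of $H\Lambda$, it is enough to show that $\an^*\Lambda_{\tr}(Y)\to\Lambda_{\tr}(Y^{\an})$ is an equivalence on stalks for every smooth separated $K$-scheme $Y$. For a regular $K$-algebra $R$, let $c_Y(R)$ be the group of finite relative cycles on $Y_R$ over $R$. The two stalks at $x$ are
\[
\colim_jc_Y(R_j)\otimes\Lambda\quad\text{and}\quad\colim_Vc_Y(\cO(V))\otimes\Lambda,
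\]
where $V$ runs through the affinoid neighborhoods of $x$. Both are equal to $c_Y(\cO_x)\otimes\Lambda$ by Lemma \ref{continuity} below. This proves the first claim.

If $-1$ is a sum of squares, then $\one\otimes\Q\to H\Q$ is an equivalence in $\SH(K)$ by a theorem of Morel \cite[Theorems 16.1.4 and 16.2.13, Corollary 16.2.14]{CD}. The second claim then follows from Theorem \ref{modules}.
\end{proof}

\begin{lemma}\label{continuity}
Let $R=\colim R_j$ be a filtered colimit of $K$-algebras, with $R$ and all the $R_j$ regular and noetherian. Then $\colim c_Y(R_j)\cong c_Y(R)$.
\end{lemma}

\begin{proof}
Over a regular ring, a perfect complex on $Y$ whose support is finite over the base has a cycle, given by the alternating sum of the lengths at the points above the generic points. Formation of this cycle commutes with pullback. Indeed, for dominant components this is the Tor formula \cite[Section 3.5]{SV}. The other components contribute zero, because a Koszul complex of length $r$ has Euler characteristic zero on a module of dimension less than $r$. Now let $Z\subset Y_R$ be integral, finite over $R$ and dominant over a component. The complex $\cO_Z$ is perfect, so it descends to a perfect complex with finite support over some $R_j$. This proves surjectivity.

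For $\alpha\in c_Y(R_j)$, consider the set of points of $\Spec R_j$ at which the fiber of $\alpha$ vanishes. If it contains a point, it contains the closure of that point. If it does not contain a point, it misses a dense open subset of its closure, by generic flatness. So this set is constructible. If $\alpha$ vanishes over $R$, the set contains the image of $\Spec R$, hence the image of some $\Spec R_{j'}$. Then $\alpha$ vanishes over $R_{j'}$.
\end{proof}

Rigidity also extends Proposition \ref{alexander} to all smooth spaces, and it gives K\"unneth and base change formulas for arbitrary compact subsets. For $C$ compact in $X\in\Sm/S$ and $E\in\BSH(S)$, we put $E^C=\colim_{U\supset C}\uHom(M(U),E)$. We write $A^\vee=\uHom(A,\one)$.

\begin{cor}\label{compacts}
Let $C$ be a compact subset of $X\in\Sm/S$.
\begin{enumerate}
\item For every $E\in\BSH(S)$ one has $\one^C\otimes E\simeq E^C$.
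\item If $V\subset C\subset U$ with $V$ and $U$ open, then $M(V)\to M(U)$ is of trace class. If $X$ is compact, then $M(X)$ is dualizable.
\item Let $S'$ be a compact Hausdorff good space over a complete extension of $K$, let $f\colon S'\to S$ be a morphism and let $C'$ be the inverse image of $C$. Then $f^*(E^C)\simeq(f^*E)^{C'}$.
\end{enumerate}
\end{cor}

\begin{proof}
The functor $E\mapsto E^C$ is lax linear and it is computed termwise. It commutes with colimits by Propositions \ref{power} and \ref{unit}. So (1) follows from Lemma \ref{linear}. For (2), the composite
\[
\one\to\uHom(M(U),M(U))\to M(U)^C\simeq\one^C\otimes M(U)\to M(V)^\vee\otimes M(U)
\]
lifts the map $\one\to\uHom(M(V),M(U))$ given by the inclusion. This is the required coevaluation. If $X$ is compact we can take $V=C=U=X$.

By (1) it suffices to prove (3) for $E=\one$. By (F1) the inverse images of the open sets $U\supset C$ are a basis of neighborhoods of $C'$. So we must show that the maps $f^*(M(U)^\vee)\to(f^*M(U))^\vee$ induce an equivalence on colimits. If $U'\supset C$ is relatively compact in $U$, the coevaluation $\one\to M(U')^\vee\otimes M(U)$ of (2) gives a map $(f^*M(U))^\vee\to f^*(M(U')^\vee)$. Both transition maps factor through it. As in Lemma \ref{linear}, the cofibers form a zero ind-object.
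\end{proof}

\begin{rmk}
Consider any symmetric monoidal functor which commutes with colimits, from $\BSH(S)$ to the derived category of a field. It preserves trace class maps. So in the associated homology theory, $H_*(V)\to H_*(U)$ has finite dimensional image whenever $V$ is relatively compact in $U$. This finiteness theorem of Cartan--Serre type is thus a consequence of descent for open coverings, disc invariance, Tate stability and the K\"unneth formula.
\end{rmk}

\section{A form of the disc with no dual}\label{example}

In this section $K$ has characteristic $0$ and residue characteristic $p>0$, and $S=\cM(K)$.

\begin{dfn}
A \emph{twisted disc} is an open subset $D\subset\A^1$ whose inverse image over the completed algebraic closure is a disc $\{|x-\alpha|<s\}$ with $\alpha\in\bar K$ and $0<s<\infty$.
\end{dfn}

For example, $\{|x^p-p|<|p|\}$ is a twisted disc over $\Q_p$, with $\alpha=p^{1/p}$ and $s=|\alpha|$. It has no rational point, because $|x|=|p|^{1/p}$ on it.

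\begin{thm}\label{wild}
The motive of a twisted disc $D$ is dualizable in $\BSH(K)$ if and only if $D(K)\ne\emptyset$.
\end{thm}

The proof uses a degree modulo $p$, for which we need some notation. Let $Z=\PP^1\smallsetminus D$. It is compact. For $Y\in\Sm/K$ let $N_Y$ be the set of points $y$ with $D(\cH(y))=\emptyset$. It is closed, as $\cO_{Y,y}$ is dense in $\cH(y)$, and a map $Y'\to Y$ sends $N_{Y'}$ to $N_Y$. We let $\cI$ be the quotient of the constant sheaf $\F_p$ whose restriction to each $Y$ is the constant sheaf on $N_Y$.

Put $G_n=\Omega^n(\PP^{\otimes(n+1)})\in\Sh(K)$. By \eqref{spectrify} we have $\Omega^\infty T=\colim LG_n$. The maps $\PP^1_+\to\PP\to G_n$ give classes $\theta_n\in\pi_0\Gamma(\PP^1,LG_n)$. They represent the canonical map $\theta\colon M(\PP^1)\to T$.

\begin{prop}\label{degree}
For every $n$ there is a commutative square of sheaves
\[
\begin{CD}
(LG_n)^{\PP^1}@>{\deg}>>\F_p\\
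@VVV@VVV\\
(LG_n)^{Z}@>>>\cI
\end{CD}
\]
in which the vertical maps are the natural ones and $\deg\theta_n=1$.
\end{prop}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{wild}]
If $D$ has a rational point, then $D\cong\D_s$ and $M(D)\simeq\one$. Suppose that $D(K)=\emptyset$ and that $M(D)$ is dualizable. Let $I$ be the cofiber of $M(D)\to\one$. The map $(x,x')\mapsto(x,x'-x)$ identifies $D\times D$ with $D\times\D_s$, so $I\otimes M(D)=0$. As $I$ is dualizable, $I^\vee$ is a retract of $I^\vee\otimes I\otimes I^\vee$. Hence $\uHom(I,M(D))=I^\vee\otimes M(D)=0$, and $M(D)\to\one$ has a retraction $\rho$. Let $\epsilon$ be the composite of $\rho\colon\one\to M(D)$ with $M(D)\to\one$. The class $\epsilon\theta\colon M(\PP^1)\to T$ has two properties.

First, let $K'/K$ be a finite extension with $D(K')\neq\emptyset$. Then $M(D)\to\one$ becomes an equivalence after tensoring with the motive of $\cM(K')$. So $\epsilon\theta$ and $\theta$ agree on $\PP^1_{K'}$.

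Second, $\epsilon\theta$ vanishes near $Z$. Indeed, as $\one$ is compact, $\rho$ factors through a map $\rho'\colon\one\to M(V)$, with $V$ open and contained in a compact subset $C$ of $D$. With the notation of Proposition \ref{alexander}, consider the composite
\[
M(\PP^1)\to[\PP^1,B]\to[\PP^1,C]\simeq N\xrightarrow{\rho'\otimes N}M(V)\otimes N\xrightarrow{e}T.
\]
It vanishes on $\PP^1\smallsetminus C$. The homotopy $w-\lambda v$ from Step 4 of that proof shows that it equals $\epsilon\theta$.

The sets $\PP^1$, $\PP^1_{K'}$ and $Z$ are compact. So for large $n$ the class $\epsilon\theta$ comes from a class $\beta\in\pi_0\Gamma(\PP^1,LG_n)$ which agrees with $\theta_n$ on $\PP^1_{K'}$ and vanishes on $Z$. The first property gives $\deg\beta=1$. The second one shows that $\deg\beta$ maps to zero in $\cI(K)$. Since $D(K)=\emptyset$ we have $\cI(K)=\F_p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{degree}]
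The sheaves $\F_p$ and $\cI$ are invariant by Lemma \ref{pointless} below. By Proposition \ref{invariant} it is then enough to construct the square with $G_n$ in place of $LG_n$. Let $\cP=\cO^\times[1]$ and let $\gamma\colon\PP\to\cP$ be the class of $\cO(1)$.

\textit{Step 1}: We construct a map $G_n\to\cP/p$ whose restriction to $\PP$ is $\gamma$ modulo $p$. Let $H_m$ be the sheaf $Y\mapsto R\Gamma_{\text{\'et}}(Y,\mu_p^{\otimes m})[2m]$. By the Kummer sequence and Hilbert's Theorem 90 \cite[Section 4.1]{Be2}, the boundary map $\kappa\colon\cP\to H_1$ identifies $\cP/p$ with the $1$-connective cover of $H_1$. The cup product with $\kappa\gamma$ gives equivalences $H_m\simeq\Omega H_{m+1}$. This is the projective line formula in \'etale cohomology. It is checked on geometric fibers by \cite[Theorem 5.3.1]{Be2}, where it follows from the algebraic formula by \cite[Theorem 7.1.1]{Be2}. Both results allow $p$-torsion coefficients.

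Thus $\kappa$ and the cup product give a map
\[
\Omega^n(\cP^{\otimes(n+1)})\to\Omega^nH_{n+1}\simeq H_1.
\]
Its composite with the map $\cP\to\Omega^n(\cP^{\otimes(n+1)})$ induced by $\gamma^{\otimes n}$ is $\kappa$. Its source is $1$-connective by Proposition \ref{power}, so it lifts uniquely to $\cP/p$. As $\cP$ is $1$-connective too, the lift restricts to the quotient map $\cP\to\cP/p$. We compose it with $\Omega^n(\gamma^{\otimes(n+1)})$.

\textit{Step 2}: It remains to construct the square with $\cP/p$ in place of $LG_n$, in such a way that $\cO(1)$ has degree $1$. The sheaves $\cP^{\PP^1}$ and $\cP^Z$ are connective by Proposition \ref{power}, and the targets are discrete and killed by $p$. So it suffices to define compatible maps on $\pi_0(\cP^{\PP^1})$ and $\pi_0(\cP^Z)$. The first of these is the sheaf attached to $Y\mapsto\Pic(Y\times\PP^1)$, and we map it to $\F_p$ by the fiberwise degree.

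The map $\pi_0(\cP^{\PP^1})\to\pi_0(\cP^Z)$ is surjective. Indeed, on the stalk at a point $y$ the obstruction lies in the second cohomology group of a sheaf on $\PP^1_{\cH(y)}$, which vanishes by (F3). So we only need the following statement. If $F=\cH(y)$ satisfies $D(F)=\emptyset$ and $\cO(m)$ is trivial on $Z_F$, then $p$ divides $m$.

\textit{Step 3}: Let $\phi$ be the minimal polynomial of $\alpha$ over $K$. The set $Z_F$ is defined by an inequality $|1/\phi|\le r$, so it is a Weierstrass domain in the affine curve $\PP^1_F\smallsetminus\{\phi=0\}$. Hence a trivialization of $\cO(m)$ on $Z_F$ can be approximated by a rational section, and a close approximation has neither zeros nor poles on $Z_F$. So $m$ is an integral combination of degrees of closed points of $D_F$. If such a point had degree prime to $p$, the average of its conjugates would be a point of $D(F)$. Therefore $p$ divides $m$.
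\end{proof}

\begin{lemma}\label{pointless}
The sheaves $\F_p$ and $\cI$ are invariant.
\end{lemma}

\begin{proof}
We check the criterion of Proposition \ref{invariant} on the stalk at a point $y$, with $F=\cH(y)$. The closed disc $\B_{r,F}$ contracts to its maximal point along segments \cite[Sections 4.2 and 6.1]{Be1}. This settles the case of $\F_p$. For $\cI$ we need the cohomology of the set $N$ of points $z\in\B_{r,F}$ with $D(\cH(z))=\emptyset$. If $D(F)\neq\emptyset$ this set is empty, as required. Otherwise it contains the origin, and it suffices to show that it is stable under the contraction.

So let $z'\neq z$ lie on the segment from $z$ to the maximal point, and suppose that $D(\cH(z'))\ne\emptyset$. We must show that $D(\cH(z))\ne\emptyset$. Over the completed algebraic closure of $F$, the points above $z'$ are the maximal points $\zeta_1,\dots,\zeta_m$ of disjoint conjugate closed discs $E_1,\dots,E_m$, and $E_1$ contains a point above $z$. By density there is $f\in F(t)$ with $|f-\alpha|(\zeta_j)<s$ for all $j$.

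Let $f_j$ be the sum of the principal parts of $f$ at its poles in $E_j$. We claim that $|f_j|(\zeta_j)\le|f-\alpha|(\zeta_j)$. To see this, extend the ground field and make $E_j$ the unit disc. After scaling, $f_j$ reduces to a rational function vanishing at infinity, while $f-\alpha-f_j$ reduces to a polynomial. So the two reductions cannot cancel, which proves the claim. By the maximum principle we also have $|f_j|<s$ outside $E_j$.

The function $h=f-\sum_jf_j$ is Galois invariant, so it lies in $F(t)$. It has no pole in $E_1$ and $|h-\alpha|(\zeta_1)<s$. Hence $|h-\alpha|<s$ on the whole of $E_1$, and $h(z)$ is a point of $D(\cH(z))$.
\end{proof}

\begin{rmk}
Since $\deg\theta_n=1$ for all $n$, the class $\theta$ is not divisible by $p$. So $p$ is not invertible in $\BSH(K)$, in contrast with the \'etale theories, and Theorem \ref{rigid} has content at the residue characteristic.
\end{rmk}

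Theorem \ref{modules} is a stable statement, whereas the rational comparison of \cite{Vez} also holds for effective motives. A positive answer to the following question would describe $\BDM^{\eff}(S,\Lambda)$ as the localizing subcategory of $H\Lambda_S$-modules generated by smooth spaces. We do not settle it here. Its analogue for the motives of \cite{Sch} is proved there.

\begin{qn}
Is the functor $\BDM^{\eff}(S,\Lambda)\to\BDM(S,\Lambda)$ fully faithful?
\end{qn}

\begin{thebibliography}{MNN}

\bibitem[AK]{AK} \emph{Additive motivic K-theory}, arXiv:2612.32192.

\bibitem[Ay1]{Ay} J.~Ayoub, \emph{Motifs des vari\'et\'es analytiques rigides}, M\'em. Soc. Math. Fr. 140--141 (2015).

\bibitem[Ay2]{Ay2} J.~Ayoub, \emph{Un contre-exemple \`a la conjecture de $\A^1$-connexit\'e de F.~Morel}, C. R. Math. Acad. Sci. Paris 342 (2006).

\bibitem[AGV]{AGV} J.~Ayoub, M.~Gallauer, A.~Vezzani, \emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma 10 (2022).

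\bibitem[Be1]{Be1} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, AMS, 1990.

\bibitem[Be2]{Be2} V.~Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).

\bibitem[CD1]{CD} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CD2]{CD2} D.-C.~Cisinski, F.~D\'eglise, \emph{Integral mixed motives in equal characteristic}, Doc. Math., Extra Vol. Merkurjev (2015).

\bibitem[DP]{DP} A.~Dold, D.~Puppe, \emph{Duality, trace, and transfer}, Proc. Int. Conf. on Geometric Topology (Warsaw, 1978), PWN, 1980.

\bibitem[GR]{GR} D.~Gaitsgory, N.~Rozenblyum, \emph{A study in derived algebraic geometry I}, Math. Surveys Monogr. 221, AMS, 2017.

\bibitem[HK\O]{HKO} M.~Hoyois, S.~Kelly, P.~A.~\O stv\ae r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. 19 (2017).

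\bibitem[JS]{JS} \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, 2009.

\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann, J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017).

\bibitem[Ra]{Ra} M.~Ramzi, \emph{Locally rigid $\infty$-categories}, arXiv:2410.21524.

\bibitem[Ro]{Ro} M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. 269 (2015).

\bibitem[R\O]{RO} O.~R\"ondigs, P.~A.~\O stv\ae r, \emph{Modules over motivic cohomology}, Adv. Math. 219 (2008).

\bibitem[Sch]{Sch} P.~Scholze, \emph{Berkovich motives}, arXiv:2412.03382.

\bibitem[SV]{SV} A.~Suslin, V.~Voevodsky, \emph{Relative cycles and Chow sheaves}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, 2000.

\bibitem[Ve]{Vez} A.~Vezzani, \emph{Effective motives with and without transfers in characteristic $p$}, arXiv:1405.4549.

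\bibitem[Zh]{Zh} B.~Zhang, \emph{Voevodsky's motives and zeroth slice of motivic sphere}, arXiv:2610.34898.

\end{thebibliography}
\end{document}
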